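\documentclass{amsart}
\usepackage{hyperref,amsmath,amssymb,amsthm,enumitem,xcolor,mdframed}
\usepackage[a4paper,left=2.3cm,right=2.3cm,top=3cm,bottom=2.3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\Ld}{L^2_{\mathrm{div}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\di}{div}
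\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A conservative regularization of the Euler equations]{On the global well-posedness of a local conservative regularization of the three-dimensional Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ideal incompressible fluids whose Lagrangian is the kinetic energy plus a convex function of the symmetric velocity gradient. This function vanishes up to an arbitrarily large threshold and becomes infinite at a finite strain rate. The equations of motion contain no dissipation, and below the threshold they are exactly the Euler equations. We prove that in three dimensions they are globally well-posed, forward and backward in time, for arbitrary data with bounded vorticity, on the torus and in every bounded Lipschitz domain. The energy is conserved and Kelvin's circulation theorem holds. We also obtain global weak solutions for all data of finite energy, and we show that the periodic least action problem has minimizers.
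\end{abstract}
\keywords{Euler equations, conservative regularization, Euler--Poincar\'e equations, limited strain rate, existence, uniqueness, least action}
\subjclass[2020]{35Q31, 35Q35, 76B03, 37K65}
\maketitle

\section{Introduction}\label{sec:1}

\subsection{The problem and its background}
A conservative evolution equation is fully \emph{deterministic} when its solutions form a one-parameter group: each state has exactly one past and one future, and both depend continuously on that state. For the \emph{Euler equations}
\begin{equation}\label{euler}
\di\bu=0,\qquad \partial_t\bu+(\bu\cdot\nabla)\bu=-\nabla p
\end{equation}
in \emph{two dimensions}, Yudovich \cite{Yu63} constructed such a group on the velocities with bounded vorticity. In \emph{three dimensions} the classical flow is not global. Singularities form from $C^{1,\alpha}$ data \cite{El21} and, according to recent preprints, from smooth data \cite{OAI26,Zh26,ABC26}. Weak solutions are not unique \cite{DS09}. It is therefore natural to correct the model where the velocity gradient is very large.

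If the correction may \emph{dissipate energy}, this can be done. Ladyzhenskaya \cite{La67} did it for the Navier--Stokes equations. Fluids that are inviscid below a critical strain rate were introduced in \cite{BMR20}. Bul\'i\v{c}ek and M\'alek \cite{BM24} proved that such a fluid gives a well-posed periodic problem for $t>0$ if its viscous stress blows up suitably at a finite strain rate. These models are irreversible, and they do not preserve circulation.

The \emph{conservative} counterpart of this programme was put forward by Thyagaraja \cite{Th10} and by Krishnaswami, Sachdev and Thyagaraja \cite{KST16}. They asked for a regularization that is related to \eqref{euler} as the Korteweg--de Vries equation is related to the inviscid Burgers equation. It should be local, keep the symmetries and conservation laws, be minimal in nonlinearity and in the number of derivatives, and leave the large scales unaltered. Since \eqref{euler} follows from Hamilton's principle on the group of volume-preserving maps \cite{Ar66}, we consider the following precise form of the problem.

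\smallskip
\noindent\emph{Is there a modification of \eqref{euler} in three dimensions that}
\begin{enumerate}[label=(R\arabic*)]
\item \emph{follows from Hamilton's principle, is reversible and Galilean invariant, conserves energy and obeys Kelvin's theorem;}
\item \emph{has a Lagrangian density that depends only on the velocity and its first derivatives;}
\item \emph{is globally well-posed for large data?}
\end{enumerate}
\smallskip

To our knowledge, no model was known to meet all three requirements. The Hamiltonian model of \cite{Th10,KST16} has an a priori bound on the enstrophy, but existence and uniqueness are not established there. The \emph{Euler-$\alpha$ equations} of Holm, Marsden and Ratiu \cite{HMR98} satisfy (R1) and (R2). For them one has local well-posedness \cite{MRS00} and continuation criteria \cite{HL06}, but no global well-posedness theorem for general three-dimensional data. The \emph{Euler--Voigt equations} are globally well-posed and conserve an energy \cite{CLT06,LT10}, but they lose Kelvin's theorem.

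The closest result is due to Mumford and Michor \cite{MM13}, who build on work of Trouv\'e and Younes \cite{TY05}. They obtain (R1) and (R3) for the Lagrangians $\int\bu\cdot(1-\tfrac{\eta^2}{k}\Delta)^k\bu$ with $k\ge3$. These contain at least \emph{three} derivatives of the velocity, because the argument needs the energy to control $\|\nabla\bu\|_\infty$ through the Sobolev embedding. Moreover, all of these conservative models alter \eqref{euler} at every strain rate, however small.

We answer the question affirmatively, with a model that has one further property:
\begin{enumerate}[label=(R4)]
\item \emph{it coincides with \eqref{euler} wherever the strain rate is below a prescribed, arbitrarily large, value.}
\end{enumerate}

\subsection{The model}
Let $\D\bu:=\frac12(\nabla\bu+(\nabla\bu)^{\mathrm T})$ and consider the Lagrangian
\begin{equation}\label{lagr}
\ell(\bu):=\int_\Omega \tfrac12|\bu|^2+W(\D\bu).
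\end{equation}
The choice $W=0$ gives \eqref{euler}, and $W(\D)=\alpha^2|\D|^2$ gives the Euler-$\alpha$ equations. Our basic example is, for $0<m<M$ and $\sigma>0$,
\begin{equation}\label{model}
W(\D):=\begin{cases}\displaystyle\int_0^{|\D|}f(s)\dd s&\text{if }|\D|<M,\\ \infty&\text{if }|\D|\ge M,\end{cases}
\qquad f(s):=\sigma\Big(\frac{(s-m)_+}{M-s}\Big)^2 .
\end{equation}
Its derivative is $\bS(\D):=W'(\D)=f(|\D|)\D/|\D|$. The Euler--Poincar\'e equations \cite{HMR98} of \eqref{lagr} are
\begin{subequations}\label{system}
\begin{align}
\partial_t\bv+\curl\bv\times\bu&=-\nabla \pi, &\di\bv&=0,\label{mom}\\
\bu-\di\bS(\D\bu)+\nabla q&=\bv, &\di\bu&=0.\label{const}
\end{align}
\end{subequations}
Here $\bu$ is the velocity, $\bv$ is the momentum, and we call $\bxi:=\curl\bv$ the vorticity. If $|\D\bu|\le m$, then $\bv=\bu$ and \eqref{system} is \eqref{euler}.

We make three comments before stating the result.

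First, the singular function $\bS$ is placed in the \emph{inertia} of the fluid, so it produces no friction. The energy then controls no second derivatives, and the argument of \cite{MM13} is not available. Instead we use two properties of the map $\bv\mapsto\bu$ defined by \eqref{const}. Its values satisfy $|\D\bu|\le M$, so vortex lines are stretched at a bounded rate. It is also nonexpansive in $L^2$, however degenerate or singular $W$ may be. We therefore compare the momenta of two solutions rather than their velocities, and we never linearize \eqref{const}.

Second, the formula \eqref{model} is not important. Convexity and the barrier at $M$ are enough. For instance, adding $\alpha^2|\D|^2$ to \eqref{model} gives a globally well-posed system that is exactly the Euler-$\alpha$ system below the threshold.

Third, we indicate what is taken from elsewhere. Response functions that vanish below $m$ and blow up at $M$ appear in \cite{BM24}, as does the use of the bound on $\D\bu$ in an $L^2$ uniqueness proof. The weighted estimate in Subsection~\ref{sub:stress} is a technique from \cite{BMS15,BM24}. The map $\bv\mapsto\bu$ is a proximal map in the sense of Moreau \cite{Mo65}. A fixed point argument based on Weber's formula was used for the local theory of \eqref{euler} by Constantin \cite{Co01}.

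\section{Formulation of the problem and of the main results}\label{sec:2}

Let $\Omega$ be either the flat torus $\T^3$ or a bounded Lipschitz domain in $\R^3$. In the second case the wall is impermeable and the fluid slips freely. Let $0\le m\le M<\infty$ with $M>0$. We assume throughout that
\begin{equation}\label{W}
\begin{gathered}
W:\R^{3\times3}_{sym}\to[0,\infty]\ \text{ is convex and lower semicontinuous},\\
W(\D)=0\ \text{ if }|\D|\le m,\qquad W(\D)=\infty\ \text{ if }|\D|>M,
\end{gathered}
\end{equation}
where $|\D|$ is the Frobenius norm. In brief, our result is as follows.

\begin{mdframed}[linecolor=white,leftmargin=45,rightmargin=45,backgroundcolor=gray!25]
\emph{For every initial momentum with finite energy and bounded vorticity, the system \eqref{system} has exactly one weak solution, defined for all $t\in\R$. It depends on the datum in a Lipschitz manner, it conserves energy and circulation, and it solves the Euler equations wherever the strain rate stays below $m$.}
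\end{mdframed}

We now fix the notation. We write $(\cdot,\cdot)$ for the scalar product in $L^2(\Omega)$, and $\|\cdot\|_p$, $\|\cdot\|_{1,p}$ for the norms in $L^p(\Omega)$, $W^{1,p}(\Omega)$. We set
$$
\Ld:=\{\bw\in L^2(\Omega)^3;\ (\bw,\nabla q)=0\text{ for all }q\in W^{1,2}(\Omega)\}
$$
and denote by $P$ the orthogonal projection onto $\Ld$. Its kernel consists of the gradients of functions in $W^{1,2}(\Omega)$. The space $\mathcal V$ of smooth divergence-free fields with compact support in $\Omega$ is dense in $\Ld$. On the torus the condition on the support is void. We use the bracket
$$
[\bu,\bw]:=(\bu\cdot\nabla)\bw-(\bw\cdot\nabla)\bu,
$$
which equals $\curl(\bw\times\bu)$ for divergence-free fields.

The possible velocities form the convex set
$$
K:=\{\bw\in\Ld\cap W^{1,4}(\Omega)^3;\ |\D\bw|\le M\text{ a.e.}\}.
$$
By the inequalities of Korn and Morrey,
\begin{equation}\label{korn}
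\|\bw\|_{C^{0,1/4}(\overline\Omega)}+\|\bw\|_{1,4}\le C(\|\bw\|_2+M)\qquad\text{for all }\bw\in K.
\end{equation}
Hence $K$ is closed in $\Ld$ and its bounded subsets are precompact. Put $\Phi(\bw):=\int_\Omega W(\D\bw)$ for $\bw\in K$ and $\Phi:=\infty$ on $\Ld\setminus K$, so that $\ell=\frac12\|\cdot\|_2^2+\Phi$. We understand \eqref{const}, with its natural boundary condition, as $\bu=J(\bv)$, where
\begin{equation}\label{defJ}
J(\bv)\ \text{ is the minimizer of }\ \bw\mapsto\tfrac12\|\bw-\bv\|_2^2+\Phi(\bw)\ \text{ over }\Ld .
\end{equation}
The \emph{energy} is $H(\bv):=(\bv,J(\bv))-\ell(J(\bv))$. It equals $\frac12\|\bv\|_2^2$ if $\Phi(\bv)=0$.

\begin{df}\label{weak}
Let $I$ be an interval containing $0$, and let $\bv_0\in\Ld$. A weakly continuous function $\bv:I\to\Ld$ is a weak solution to \eqref{system} with datum $\bv_0$ if, with $\bu(t):=J(\bv(t))$,
\begin{equation}\label{wf}
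(\bv(t),\bphi)=(\bv_0,\bphi)+\int_0^t(\bv,[\bu,\bphi])\qquad\text{for all }\bphi\in\mathcal V\text{ and all }t\in I.
\end{equation}
\end{df}

The definition includes no energy inequality or other admissibility condition. If $W$ is even, it is invariant under $\bv(t)\mapsto-\bv(-t)$. On the torus it is invariant under $\bv(t,x)\mapsto\bv(t,x-t\boldsymbol c)+\boldsymbol c$, because $J$ commutes with translations and with the addition of constants.

By Lemma~\ref{L:flow}, the velocity of a weak solution generates a volume-preserving flow. We denote by $X_{t,s}(x)$ the position at time $t$ of the particle that is at $x$ at time $s$. For such a map $X$ we write
$$
X^*\bff:=(\nabla X)^{\mathrm T}\,\bff\circ X,\qquad X_*\bff:=(\nabla X\,\bff)\circ X^{-1},\qquad\text{where }(\nabla X)_{ij}=\partial_jX_i .
$$

\begin{thm}\label{T1}
Assume \eqref{W}. Let $\bv_0\in\Ld$ and $\bxi_0:=\curl\bv_0\in L^\infty(\Omega)^3$.
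\begin{enumerate}[label=\textup{(\roman*)}]
\item There is exactly one weak solution $\bv$ on $\R$ with datum $\bv_0$. It satisfies
\begin{equation}\label{reg}
\bu,\bv\in W^{1,\infty}_{loc}(\R;\Ld),\qquad \bxi(t)=(X_{t,0})_*\bxi_0,\qquad\|\bxi(t)\|_\infty\le e^{M|t|}\|\bxi_0\|_\infty,
\end{equation}
and \eqref{mom} holds a.e. with some $\pi\in L^\infty_{loc}(\R;W^{1,2}(\Omega))$.
\item Every weak solution $\tilde\bv$ on an interval $I$, with any datum $\tilde\bv_0\in\Ld$, satisfies for $t\in I$
\begin{equation}\label{stab}
\|\tilde\bu(t)-\bu(t)\|_2\le\|\tilde\bv(t)-\bv(t)\|_2\le\exp\Big(M|t|+\frac{e^{M|t|}-1}{M}\|\bxi_0\|_\infty\Big)\|\tilde\bv_0-\bv_0\|_2 .
\end{equation}
\item The energy $H(\bv(t))$ is constant. So is the circulation $\oint_{X_{t,0}\circ\gamma}\bv(t)\cdot\mathrm dx$, for every closed Lipschitz curve $\gamma$ in $\Omega$. The helicity $(\bv,\bxi)$ is constant if $\bxi_0\in\Ld$, which is automatic on $\T^3$. On $\T^3$ the total momentum $\int_\Omega\bv=\int_\Omega\bu$ is constant.
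\item Let $m>0$. If a weakly continuous weak solution $\bu_E:[0,T]\to K$ of \eqref{euler} satisfies $\bu_E(0)=\bv_0$ and $|\D\bu_E|\le m$, then $\bu=\bv=\bu_E$ on $[0,T]$. The velocity $\bu$ solves \eqref{euler} in every cylinder $(t_1,t_2)\times B$, with $B\subset\Omega$ a ball, in which $\operatorname{ess\,sup}|\D\bu|<m$. Moreover, at all times,
\begin{equation}\label{small}
|(\bv(t)-\bu(t),\bphi)|\le\frac{H(\bv_0)}{m}\|\D\bphi\|_\infty\qquad\text{for all }\bphi\in\mathcal V.
\end{equation}
\item If $\Omega=\T^3$ and $W$ is given by \eqref{model}, then $|\D\bu|<M$ a.e., $\bS(\D\bu)\in L^\infty_{loc}(\R;L^{3/2}(\Omega))$, and \eqref{const} holds in the sense of distributions.
\end{enumerate}
\end{thm}

By (i) and (ii), the solution operators form a one-parameter group on the momenta with bounded vorticity. Thus the model \eqref{model} satisfies (R1)--(R4). The next theorem covers rougher data, including vortex sheets.

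\begin{thm}\label{T2}
Assume \eqref{W}. For every $\bv_0\in\Ld$ there is a weak solution on $\R$. Every weak solution conserves the energy and satisfies Weber's formula
\begin{equation}\label{weber}
\bv(t)=PX_{0,t}^*\bv_0 .
\end{equation}
The weak solution is unique for all $\bv_0$ in a dense $G_\delta$ subset of $\Ld$.
\end{thm}

The last theorem justifies Hamilton's principle. We call $\bw\in L^2(I;\Ld)$, with $I$ compact, \emph{admissible} if $\bw(t)\in K$ for a.a. $t$. For $I=[0,T]$ its action is $\mathcal A(\bw):=\int_0^T\ell(\bw)$. On the torus we lift the flow of $\bw$ to $\R^3$ and call the map from time $0$ to time $T$ the \emph{endpoint} of $\bw$.

\begin{thm}\label{T3}
Assume \eqref{W} and let $\Omega=\T^3$, $T>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Te^{2MT}\|\bxi_0\|_\infty<2\pi$, then the velocity from Theorem~\ref{T1} is the unique minimizer of $\mathcal A$ among the admissible fields with the same endpoint.
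\item Let $T$ be arbitrary and let $h$ be the endpoint of an admissible field of finite action. Then $\mathcal A$ attains its minimum among the admissible fields with endpoint $h$. Some minimizer is a weak limit of velocities of solutions with bounded vorticity, each of which minimizes $\mathcal A$ for its own endpoint, and these endpoints converge uniformly to $h$.
\end{enumerate}
\end{thm}

For the Euler equations, minimality over short times is classical under a bound on the Hessian of the pressure \cite{Br89}. Minimizers with a given endpoint need not exist in the three-dimensional cube \cite{Sh85}.

We prove uniqueness and stability in Section~\ref{sec:3}. In Section~\ref{sec:4} we construct the solutions and complete the proofs of Theorems~\ref{T1} and~\ref{T2}. Theorem~\ref{T3} is proved in Section~\ref{sec:5}. The Appendix contains the properties of $J$ and the linear transport theory for fields in $K$. It does not use the results of Sections~\ref{sec:3}--\ref{sec:5}.

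\section{Proof of uniqueness}\label{sec:3}

Let $\bv$ be any weak solution. By Lemma~\ref{L:J}, $\bu=J(\bv)$ is continuous with values in $K$, so it is admissible on compact intervals. Lemma~\ref{L:duh} with $\bg=\boldsymbol0$ gives \eqref{weber}. Suppose now that $\bxi_0$ is bounded. Since $P$ does not change the curl, Lemmas~\ref{L:tr}(c) and~\ref{L:flow}(a) give the last two assertions of \eqref{reg}.

Let $\tilde\bv$ be a second weak solution, and set $\bz:=\tilde\bv-\bv$. For $\bphi\in\mathcal V$ and divergence-free $\bw\in W^{1,4}(\Omega)^3$,
\begin{equation}\label{lamb}
(\bv,[\bw,\bphi])=(\bv,\curl(\bphi\times\bw))=(\bw\times\bxi,\bphi).
\end{equation}
Subtracting the two identities \eqref{wf}, we therefore obtain
\begin{equation}\label{diff}
(\bz(t),\bphi)=(\bz(0),\bphi)+\int_0^t(\bz,[\tilde\bu,\bphi])+\int_0^t\big((\tilde\bu-\bu)\times\bxi,\bphi\big).
\end{equation}
This is the linear equation of Lemma~\ref{L:duh} with the drift $\tilde\bu$. By \eqref{firm}, $\|\tilde\bu-\bu\|_2\le\|\bz\|_2$. Hence $y(t):=e^{-Mt}\|\bz(t)\|_2$ satisfies
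$$
y(t)\le y(0)+\int_0^t\|\bxi(r)\|_\infty\,y(r)\dd r\le y(0)+\|\bxi_0\|_\infty\int_0^te^{Mr}y(r)\dd r\qquad\text{for }t\ge0 .
$$
Gronwall's lemma gives \eqref{stab} for $t\ge0$, and the argument for $t\le0$ is the same. This proves Theorem~\ref{T1}(ii), and uniqueness in particular.

\section{Construction of the solutions and their properties}\label{sec:4}

\subsection{Successive approximations}\label{sub:picard}
Let $\bv_0$ be as in Theorem~\ref{T1} and fix $T>0$. For $\bw\in\mathcal C:=C([-T,T];\Ld)$, let $X$ be the flow of the admissible field $J(\bw)$ and define
$$
(\Gamma\bw)(t):=PX_{0,t}^*\bv_0 .
$$
By Lemma~\ref{L:tr}(c), $\|\curl\Gamma\bw(t)\|_\infty\le e^{M|t|}\|\bxi_0\|_\infty$. By Lemma~\ref{L:duh}, $\Gamma\bw$ satisfies \eqref{wf} with $J(\bw)$ in place of $\bu$. In view of \eqref{lamb} this means that
\begin{equation}\label{strong}
\Gamma\bw(t)=\bv_0+\int_0^tP\big(J(\bw)\times\curl\Gamma\bw\big).
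\end{equation}
Thus $\Gamma\bw$ is Lipschitz in time with values in $\Ld$, and $\Gamma$ maps $\mathcal C$ into itself.

For $\bw,\tilde\bw\in\mathcal C$, the difference $\Gamma\tilde\bw-\Gamma\bw$ satisfies \eqref{diff} with $J(\tilde\bw)$, $J(\bw)$ and $\curl\Gamma\bw$ in place of $\tilde\bu$, $\bu$ and $\bxi$. Lemma~\ref{L:duh} and \eqref{firm} give
$$
\|\Gamma\tilde\bw(t)-\Gamma\bw(t)\|_2\le L\Big|\int_0^t\|\tilde\bw-\bw\|_2\Big|,\qquad L:=e^{MT}\|\bxi_0\|_\infty .
$$
So $\Gamma^n$ has Lipschitz constant at most $(LT)^n/n!$ on $\mathcal C$, and $\Gamma$ has a fixed point. It is a weak solution on $[-T,T]$. By uniqueness, these solutions define one solution on $\R$. Equation \eqref{mom} follows from \eqref{strong}, with $\nabla\pi:=\bu\times\bxi-P(\bu\times\bxi)$. Finally, $\bu$ inherits the Lipschitz continuity of $\bv$ by \eqref{firm}. This proves Theorem~\ref{T1}(i).

\subsection{Conservation of energy}\label{sub:energy}
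Here $\bv$ is an arbitrary weak solution, with no assumption on its vorticity. We work on a compact time interval. On it, $\bu$ is bounded in $W^{1,4}$ by \eqref{korn}, and $\bF(r):=X_{0,r}^*\bv_0$ is bounded in $L^2$. For $\bw\in K$ we have $(\bv(r),\bw)=(\bF(r),\bw)$ by \eqref{weber}, and $[\bw,\bw]=\boldsymbol0$. Lemma~\ref{L:tr}(a) therefore yields
$$
(\bv(t+\tau)-\bv(t),\bw)=\int_t^{t+\tau}\big(\bF(r),[\bu(r)-\bw,\bw]\big)\dd r .
$$
We take $\bw=\bu(t)$ and $\bw=\bu(t+\tau)$. The bracket is a bounded bilinear map from $W^{1,4}\times W^{1,4}$ to $L^2$, so \eqref{Hineq} gives
$$
\frac{|H(\bv(t+\tau))-H(\bv(t))|}{\tau}\le\frac C\tau\int_0^\tau\Big(\|\bu(t+r)-\bu(t)\|_{1,4}+\|\bu(t+r)-\bu(t+\tau)\|_{1,4}\Big)\dd r .
$$
Time translations are continuous in $L^1(\R;W^{1,4})$. Hence the integral of the right-hand side with respect to $t$ tends to zero as $\tau\to0_+$, and $t\mapsto H(\bv(t))$ has zero distributional derivative. This function is continuous by Lemma~\ref{L:J}, so it is constant.

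\subsection{Circulation, helicity and momentum}
Let $\bxi_0$ be bounded. Then $\bv(t)$ is continuous in $\Omega$, by interior regularity for $-\Delta\bv=\curl\bxi$. By \eqref{weber} and \eqref{pull}, $X_{t,0}^*\bv(t)-\bv_0=\nabla q$ for some $q$, and $q$ is locally Lipschitz.

Let $\gamma$ be a closed Lipschitz curve. By Fubini's theorem, for a.a. small $y\in\R^3$ the maps $X_{t,0}$ and $q$ are differentiable, and the last identity holds, at $\gamma(\theta)+y$ for a.a. $\theta$. For such $y$ the chain rule gives
$$
\oint_{X_{t,0}\circ(\gamma+y)}\bv(t)\cdot\mathrm dx=\oint_{\gamma+y}\bv_0\cdot\mathrm dx .
$$
As $y\to0$, the curves converge uniformly with bounded Lipschitz constants. Both sides pass to the limit, which proves Kelvin's theorem.

If $\bxi_0\in\Ld$, then $\bxi(t)\in\Ld$ by \eqref{pull}, and
$$
(\bv(t),\bxi(t))=\big(X_{0,t}^*\bv_0,(X_{t,0})_*\bxi_0\big)=(\bv_0,\bxi_0).
$$

On $\T^3$ we have $\bv(t)\in W^{1,2}$. Testing \eqref{wf} with a coordinate vector $\be_k$ gives $\frac{\mathrm d}{\mathrm dt}(\bv,\be_k)=(\partial_k\bv,\bu)$. By \eqref{firm} and \eqref{Hineq}, $H$ is differentiable with gradient $J$. So $(\partial_k\bv,\bu)$ is the derivative at $s=0$ of the constant function $s\mapsto H(\bv(t,\cdot+s\be_k))$, and it vanishes. Taking $\bw=\bu\pm\be_k$ in \eqref{VI} shows that $\int_\Omega\bv=\int_\Omega\bu$. This completes the proof of Theorem~\ref{T1}(iii).

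\subsection{Relation to the Euler equations}
For $\bw\in K$ and $\bphi\in\mathcal V$ we have
\begin{equation}\label{eulerform}
(\bw,[\bw,\bphi])=(\bw\otimes\bw,\nabla\bphi).
\end{equation}
If $|\D\bu_E|\le m$, then $\Phi(\bu_E)=0$, and so $J(\bu_E)=\bu_E$. By \eqref{eulerform}, $\bu_E$ is a weak solution in the sense of Definition~\ref{weak}. Hence it equals $\bv$.

Next, let $\operatorname{ess\,sup}|\D\bu|<m$ in $(t_1,t_2)\times B$. By the continuity of $\bu$, the bound holds in $B$ for every $t\in(t_1,t_2)$. If $\bphi\in\mathcal V$ is supported in $B$, then $\Phi(\bu\pm\varepsilon\bphi)=\Phi(\bu)$ for small $\varepsilon$, and \eqref{VI} gives $(\bv-\bu,\bphi)=0$. By mollification, the same holds with $\bphi$ replaced by $[\bu,\bphi]$, which is divergence-free and compactly supported in $B$. So \eqref{wf} and \eqref{eulerform} give $\frac{\mathrm d}{\mathrm dt}(\bu,\bphi)=(\bu\otimes\bu,\nabla\bphi)$ on $(t_1,t_2)$. This is the weak form of \eqref{euler}.

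Finally, if $\bw\in\mathcal V$ and $|\D\bw|\le m$, then \eqref{VI} gives
$$
(\bv-\bu,\bw)\le(\bv-\bu,\bu)-\Phi(\bu)=H(\bv)-\tfrac12\|\bu\|_2^2\le H(\bv_0).
$$
This implies \eqref{small} by scaling, and Theorem~\ref{T1}(iv) is proved.

\subsection{Integrability of \texorpdfstring{$\bS$}{S}}\label{sub:stress}
Let $\Omega=\T^3$ and let $W$ be given by \eqref{model}. On the torus $\|\nabla\bv\|_2=\|\bxi\|_2$. To prove Theorem~\ref{T1}(v), it is therefore enough to show the following. If $\bv\in\Ld\cap W^{1,2}$, then $\bu=J(\bv)$ satisfies $|\D\bu|<M$ a.e., solves \eqref{const}, and
\begin{equation}\label{Sbound}
\|\bS(\D\bu)\|_{3/2}\le C(1+\|\bv\|_{1,2})^4 .
\end{equation}

Write $f=\sigma\rho^2$ with $\rho(s):=(s-m)_+/(M-s)$. Then
$$
f'=\frac{2\sigma\rho(1+\rho)^2}{M-m}\le C(1+f)^{3/2},
$$
and $f$ is convex and $C^1$ on $[0,M)$. Choose $s_n\in(m,M)$ with $s_n\to M$. Let $f_n$ equal $f$ on $[0,s_n]$ and continue along its tangent line beyond $s_n$. Set $g_n(s):=f_n(s)+s/n$ and $\bS_n(\D):=g_n(|\D|)\D/|\D|$. The map $\bS_n$ is $C^1$ and globally Lipschitz. Its derivative is symmetric, with eigenvalues $g_n(s)/s$ and $g_n'(s)$, where $s=|\D|$. These satisfy
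\begin{equation}\label{eig}
\tfrac1n\le g_n(s)/s\le g_n'(s)\le C(1+g_n(s))^{3/2},
\end{equation}
with $C$ independent of $n$.

By convex minimization there is $\bu_n\in\Ld\cap W^{1,2}$ such that, with $\bS^n:=\bS_n(\D\bu_n)$,
\begin{equation}\label{eqn}
(\bu_n-\bv,\bphi)+(\bS^n,\D\bphi)=0\qquad\text{for all }\bphi\in\Ld\cap W^{1,2}.
\end{equation}
Testing with $\bu_n$ gives $\|\bu_n\|_2\le\|\bv\|_2$ and $(\bS^n,\D\bu_n)\le\frac14\|\bv\|_2^2$. Since $|\bS^n|\le m+m^{-1}\bS^n\cdot\D\bu_n$, it follows that $\|\bS^n\|_1\le C(1+\|\bv\|_2^2)$. Difference quotients show that $\bu_n\in W^{2,2}$ and
$$
\|\nabla\bu_n\|_2^2+\sum_{k=1}^3(\partial_k\bS^n,\partial_k\D\bu_n)=(\nabla\bv,\nabla\bu_n).
$$
By \eqref{eig}, $|\partial_k\bS^n|^2\le C(1+|\bS^n|)^{3/2}\,\partial_k\bS^n\cdot\partial_k\D\bu_n$. Consequently,
\begin{equation}\label{weighted}
\|\nabla\bu_n\|_2\le\|\nabla\bv\|_2,\qquad\int_\Omega\frac{|\nabla\bS^n|^2}{(1+|\bS^n|)^{3/2}}\le C\|\nabla\bv\|_2^2 .
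\end{equation}
Thus $\|(1+|\bS^n|)^{1/4}\|_{1,2}\le C(1+\|\bv\|_{1,2})$. The embedding of $W^{1,2}$ into $L^6$ gives the bound \eqref{Sbound} for $\bS^n$. With \eqref{weighted} and the Cauchy--Schwarz inequality, it follows that $\bS^n$ is bounded in $W^{1,1}$.

Along a subsequence, $\bu_n\rightharpoonup\overline\bu$ in $W^{1,2}$, and $\bS^n\to\overline\bS$ a.e. and weakly in $L^{3/2}$. The increasing functions $g_n$ converge to $f$ on $[0,M)$, and $f$ is an increasing bijection from $[m,M)$ onto $[0,\infty)$. We distinguish two sets.
\begin{itemize}
\item A.e. on $\{\overline\bS\ne0\}$, we have $\D\bu_n\to f^{-1}(|\overline\bS|)\overline\bS/|\overline\bS|$. This limit must equal $\D\overline\bu$.
\item A.e. on $\{\overline\bS=0\}$, we have $(|\D\bu_n|-m)_+\to0$. The convergence also holds in $L^1$, by the bound in $L^2$. By convexity, $|\D\overline\bu|\le m$ there.
\end{itemize}
Hence $|\D\overline\bu|<M$ and $\overline\bS=\bS(\D\overline\bu)$ a.e., and $\overline\bu\in K$ by Korn's inequality. The limit of \eqref{eqn} is
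$$
(\overline\bu-\bv,\bphi)+(\bS(\D\overline\bu),\D\bphi)=0\qquad\text{for all }\bphi\in\Ld\cap W^{1,4},
$$
which is \eqref{const}. We take $\bphi=\bw-\overline\bu$ with $\bw\in K$ and use the convexity of $W$. This gives \eqref{VI}, so $\overline\bu=J(\bv)$. The proof of Theorem~\ref{T1} is complete.

\subsection{Passage to data of finite energy}
Let $\bv_0\in\Ld$ and choose $\bv_0^n\in\mathcal V$ with $\bv_0^n\to\bv_0$ in $L^2$. Let $\bv^n$, $\bu^n$ and $X^n$ be the corresponding momenta, velocities and flows. By \eqref{firm} and \eqref{weber},
$$
\|\bu^n(t)\|_2\le\|\bv^n(t)\|_2\le e^{M|t|}\|\bv_0^n\|_2 .
$$
So a subsequence of $\bu^n$ converges weakly in $L^2_{loc}(\R;\Ld)$ to some $\bu$. The limit is admissible on compact intervals because $K$ is closed and convex. Let $X$ be its flow. By Lemma~\ref{L:flow}(b),
$$
\bv^n(t)=P(X^n_{0,t})^*\bv_0^n\rightharpoonup PX_{0,t}^*\bv_0=:\bv(t)\qquad\text{for every }t .
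$$
Lemma~\ref{L:J} then gives $\bu^n(t)\to J(\bv(t))$ for every $t$, and so $\bu=J(\bv)$. By Lemma~\ref{L:duh}, $\bv$ is a weak solution. Weber's formula and the conservation of energy were proved for all weak solutions in Section~\ref{sec:3} and Subsection~\ref{sub:energy}.

Let $k\in\mathbb N$. By \eqref{stab}, each element of $\mathcal V$ is the centre of an open ball in $\Ld$ with the following property: any two weak solutions that start in this ball stay within distance $1/k$ for $|t|\le k$. The union $\mathcal G_k$ of these balls is open and dense. Uniqueness holds for data in $\bigcap_k\mathcal G_k$, which is dense by Baire's theorem. This proves Theorem~\ref{T2}.

\section{The principle of least action}\label{sec:5}

In this section $\Omega=\T^3$, and all flows are lifted to $\R^3$.

\subsection{Comparison of two flows}
Let $\bu$ and $\bw$ be admissible on $[0,T]$, with flows $X$ and $Y$, and fix $r\in[0,T]$. We claim that $t\mapsto X_{r,t}(Y_{t,0}(x))$ is absolutely continuous and
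\begin{equation}\label{relative}
\frac{\mathrm d}{\mathrm dt}X_{r,t}\circ Y_{t,0}=\big(\nabla X_{r,t}\,(\bw-\bu)(t)\big)\circ Y_{t,0}\qquad\text{for a.a. }(t,x).
\end{equation}
After the change of time $t\mapsto\int_0^t(1+\|\bu\|_\infty+\|\bw\|_\infty)$, we may assume that both fields are bounded. Then $\Psi(t,y):=X_{r,t}(y)$ is Lipschitz in $(t,y)$. The map $(t,x)\mapsto(t,Y_{t,0}(x))$ preserves measure, so the chain rule applies a.e. The left-hand side of \eqref{relative} therefore equals $(\partial_t\Psi+\nabla\Psi\,\bw)\circ Y_{t,0}$. It vanishes when $\bw=\bu$, which shows that $\partial_t\Psi=-\nabla\Psi\,\bu$ a.e. The claim follows.

\subsection{Solutions minimize the action for short times}
Let $\bv$, $\bu$ be the solution from Theorem~\ref{T1}, and let $\bw$ be admissible with the same endpoint as $\bu$. Put $Z_t:=X_{0,t}\circ Y_{t,0}$. Each $Z_t$ preserves measure and each curve $t\mapsto Z_t(x)$ is closed. By \eqref{weber} and \eqref{relative},
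$$
(\bv,\bw-\bu)=(X_{0,t}^*\bv_0,\bw-\bu)=\int_\Omega\bv_0(Z_t)\cdot\partial_tZ_t,\qquad\|\partial_tZ_t\|_2\le e^{MT}\|\bw-\bu\|_2 .
$$
Let $\bff$ be smooth and periodic, and let $\gamma\in W^{1,2}(0,T;\R^3)$ be a closed curve with mean value $\overline\gamma$. Stokes' theorem on the cone over $\gamma$ with vertex $\overline\gamma$, followed by Wirtinger's inequality, gives
$$
\Big|\int_0^T\bff(\gamma)\cdot\gamma'\Big|\le\tfrac12\|\curl\bff\|_\infty\int_0^T|\gamma-\overline\gamma|\,|\gamma'|\le\frac{T}{4\pi}\|\curl\bff\|_\infty\int_0^T|\gamma'|^2 .
$$
We apply this to the curves $t\mapsto Z_t(x)$ and to mollifications of $\bv_0$, integrate over $x$, and pass to the limit. The limit is justified because $Z_t$ preserves measure. Together with \eqref{sconv}, we obtain
$$
\mathcal A(\bw)-\mathcal A(\bu)\ge\frac12\Big(1-\frac{Te^{2MT}}{2\pi}\|\bxi_0\|_\infty\Big)\int_0^T\|\bw-\bu\|_2^2 .
$$
This proves Theorem~\ref{T3}(i).

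\subsection{Existence of minimizers}
We penalize the endpoint, as is usual in diffeomorphic image matching \cite{DGM98}. Let $a$ be the infimum of $\mathcal A$ over the admissible fields with endpoint $h$. For $n\in\mathbb N$ and an admissible $\bw$ with flow $Y$, set
$$
\mathcal A_n(\bw):=\mathcal A(\bw)+\tfrac n2\|Y_{T,0}-h\|_2^2 .
$$
The functional $\mathcal A$ is convex, lower semicontinuous and coercive on $L^2(0,T;\Ld)$. The penalty is weakly continuous by Lemma~\ref{L:flow}(b). So $\mathcal A_n$ has a minimizer $\bu=\bu^n$, and $\mathcal A_n(\bu^n)\le a$.

We show that $\bu$ is the velocity of a solution. Let $X$ be its flow and define
$$
\bff:=n(h\circ X_{0,T}-\mathrm{id}),\qquad\bv(t):=PX_{T,t}^*\bff,\qquad\bw(t):=J(\bv(t)).
$$
The field $\bff$ is periodic and Lipschitz, so $\curl\bv$ is bounded. The field $\bw$ has finite action, because \eqref{sconv} gives $\ell(J(\bv))\le(\bv,J(\bv))$. For $\theta\in(0,1)$, let $X^\theta$ be the flow of $\bu+\theta(\bw-\bu)$. By \eqref{relative} with $r=T$,
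$$
\frac{X^\theta_{T,0}-X_{T,0}}{\theta}=\int_0^T\big(\nabla X_{T,t}(\bw-\bu)\big)\circ X^\theta_{t,0}\dd t\longrightarrow\int_0^T\big(\nabla X_{T,t}(\bw-\bu)\big)\circ X_{t,0}\dd t
$$
in $L^2$ as $\theta\to0_+$, by Lemma~\ref{L:flow}(b) and dominated convergence. Since $n(X_{T,0}-h)=-\bff\circ X_{T,0}$, the right derivative of the penalty at $\theta=0$ is $-\int_0^T(\bv,\bw-\bu)$. The minimality of $\bu$, the convexity of $\mathcal A$, and \eqref{sconv} at the point $\bw=J(\bv)$ now give
$$
0\le\mathcal A(\bw)-\mathcal A(\bu)-\int_0^T(\bv,\bw-\bu)\le-\frac12\int_0^T\|\bw-\bu\|_2^2 .
$$
Thus $\bu=J(\bv)$. By Lemma~\ref{L:duh}, $\bv$ is a weak solution with bounded vorticity. As a minimizer of $\mathcal A_n$, the field $\bu^n$ minimizes $\mathcal A$ for its own endpoint.

Since $\mathcal A_n(\bu^n)\le a$, a subsequence of $\bu^n$ converges weakly, and the endpoints converge to $h$ in $L^2$. By Lemma~\ref{L:flow}(b) they converge uniformly, and the weak limit has endpoint $h$. Its action is at most $a$. The proof of Theorem~\ref{T3} is complete.

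\section{Concluding remarks}

A barrier for the strain rate in the Lagrangian turns the three-dimensional Euler equations into a globally well-posed Hamiltonian system in Yudovich's class. It does so without changing any Euler flow whose strain rate stays below the threshold.

The proofs of Theorem~\ref{T1}(i),(ii) and Theorem~\ref{T2} use only that $\Phi$ is convex and lower semicontinuous, that $\Phi\ge\Phi(\boldsymbol0)=0$, and that $\Phi=\infty$ outside $K$. They therefore also cover a barrier for the full gradient. They cover the no-slip condition as well, if one sets $\Phi=\infty$ outside $W_0^{1,4}(\Omega)^3$.

The results have clear limits. The regularization is minimal in the number of derivatives, but its nonlinearity is not polynomial. We prove nothing about the unmodified Euler-$\alpha$ equations or about the model of \cite{Th10}. We do not claim that smooth data remain smooth once the threshold is reached. The behaviour of the solutions as $m\to\infty$, beyond the lifespan of the classical Euler flow, remains open.

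\section{Appendix}

\subsection{The map from momentum to velocity}
By \eqref{W} and \eqref{korn}, $\Phi$ is convex and lower semicontinuous on $\Ld$, and $\Phi\ge\Phi(\boldsymbol0)=0$. So the minimizer in \eqref{defJ} exists, is unique and belongs to $K$. Apart from its last assertion, the following lemma is standard \cite{Mo65}.

\begin{lemma}\label{L:J}
Let $\bv,\tilde\bv\in\Ld$. Then $\bu=J(\bv)$ if and only if
\begin{equation}\label{VI}
\Phi(\bw)\ge\Phi(\bu)+(\bv-\bu,\bw-\bu)\qquad\text{for all }\bw\in\Ld .
\end{equation}
We have $J(\boldsymbol0)=\boldsymbol0$ and, with $\bu=J(\bv)$ and $\tilde\bu=J(\tilde\bv)$,
\begin{gather}
\|\tilde\bu-\bu\|_2^2\le(\tilde\bv-\bv,\tilde\bu-\bu),\qquad\text{hence}\quad\|\tilde\bu-\bu\|_2\le\|\tilde\bv-\bv\|_2,\label{firm}\\
\ell(\bw)\ge\ell(\bu)+(\bv,\bw-\bu)+\tfrac12\|\bw-\bu\|_2^2\qquad\text{for all }\bw\in\Ld,\label{sconv}\\
(\tilde\bv-\bv,\bu)\le H(\tilde\bv)-H(\bv)\le(\tilde\bv-\bv,\tilde\bu).\label{Hineq}
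\end{gather}
If $\bv_n\rightharpoonup\bv$ weakly in $\Ld$, then $J(\bv_n)\to J(\bv)$ strongly and $H(\bv_n)\to H(\bv)$.
\end{lemma}

\begin{proof}
Compare the minimizer $\bu$ with $\bu+\theta(\bw-\bu)$ and let $\theta\to0_+$. This gives \eqref{VI}. Expanding the squares shows that \eqref{VI} is equivalent to \eqref{sconv}, which in turn implies minimality. Adding the inequalities \eqref{VI} for $\bu$ and $\tilde\bu$ gives \eqref{firm}. By \eqref{sconv}, $H(\bv)=\max_{\bw}\{(\bv,\bw)-\ell(\bw)\}$, and \eqref{Hineq} follows.

If $\bv_n\rightharpoonup\bv$, then $J(\bv_n)$ is a bounded sequence in $K$, so it is precompact in $L^2$. Hence $(\bv_n-\bv,J(\bv_n))\to0$. The last assertion now follows from \eqref{firm} and \eqref{Hineq}.
\end{proof}

\subsection{Flows with bounded strain rate}
Fields in $K$ need not be Lipschitz, and $\partial\Omega$ may have edges and corners. Their flows are nevertheless well behaved. Below, $\|\nabla X\|$ denotes the operator norm.

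\begin{lemma}\label{L:flow}
Let $\bu$ be admissible on a compact interval $I$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $s\in I$ and $x\in\Omega$, the problem $\gamma'=\bu(t,\gamma)$, $\gamma(s)=x$, has a unique solution $t\mapsto X_{t,s}(x)\in\Omega$ on $I$. The maps $X_{t,s}$ are locally Lipschitz, measure-preserving homeomorphisms of $\Omega$. They satisfy $X_{t,r}\circ X_{r,s}=X_{t,s}$ and $\|\nabla X_{t,s}\|\le e^{M|t-s|}$ a.e.
\item Let $\bu^n$ be admissible, with flows $X^n$, and let $\bu^n\rightharpoonup\bu$ in $L^2(I;\Ld)$. Then $X^n_{t,s}\to X_{t,s}$ locally uniformly in $\Omega$ for all $s,t$. Moreover, for every $\bff\in L^2(\Omega)^3$, $\bff\circ X^n_{t,s}\to\bff\circ X_{t,s}$ strongly and $(X^n_{t,s})^*\bff\rightharpoonup X_{t,s}^*\bff$ weakly in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the torus we work with the lift to $\R^3$, and everything that concerns the boundary can be omitted. Let $\bw\in K$. If the segment $[x,y]$ lies in $\Omega$, then mollification and integration along the segment give
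\begin{equation}\label{segment}
|(\bw(x)-\bw(y))\cdot(x-y)|\le M|x-y|^2 .
\end{equation}

\emph{Step 1: the boundary.} Let $x\in\Omega$, put $d(x):=\dist(x,\partial\Omega)$, and let $y\in\partial\Omega$ be a nearest point. By continuity, \eqref{segment} holds for this pair. We claim that $\bw(y)\cdot(x-y)=0$.

Let $\chi$ be a weak$^*$ limit of the indicator functions $\chi_r$ of $(\Omega-y)/r$ along a sequence $r\to0_+$. Since $\bw\in\Ld$,
$$
\int_{\R^3}\chi_r(z)\,\bw(y+rz)\cdot\nabla\psi(z)\dd z=0\qquad\text{for all }\psi\in C_c^\infty(\R^3).
$$
In the limit, $\chi$ is invariant under translations in the direction $\bw(y)$. We have $\chi=1$ on the half-space $\{z\cdot(x-y)>0\}$, because $\Omega$ contains the ball of radius $d(x)$ about $x$. We have $\chi=0$ on an open cone, because $\Omega$ is Lipschitz. If $\bw(y)\cdot(x-y)\ne0$, the invariance would force $\chi=1$ a.e. This contradiction proves the claim. Hence
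\begin{equation}\label{normal}
|\bw(x)\cdot(x-y)|\le Md(x)^2 .
\end{equation}

\emph{Step 2: trajectories.} By \eqref{korn} and Carath\'eodory's theorem, local solutions $\gamma$ exist. Let $t$ be a time at which $\bu(t)\in K$, the equation holds and $d\circ\gamma$ is differentiable. Let $y$ be a boundary point nearest to $\gamma(t)$. The function $|\gamma-y|-d\circ\gamma$ is nonnegative and vanishes at $t$, so its derivative at $t$ is zero. By \eqref{normal}, $|(d\circ\gamma)'|\le M\,d\circ\gamma$ a.e. Thus
\begin{equation}\label{dist}
d(\gamma(t))\ge e^{-M|t-s|}d(x),
\end{equation}
and $\gamma$ extends to $I$ without leaving $\Omega$.

Let $\tilde\gamma$ be a solution starting at $\tilde x$, where $|\tilde x-x|<e^{-2M|I|}d(x)$. As long as $|\tilde\gamma-\gamma|<d\circ\gamma$, \eqref{segment} gives
$$
|\tilde\gamma(t)-\gamma(t)|\le e^{M|t-s|}|\tilde x-x| .
$$
By \eqref{dist}, this condition never fails. Uniqueness, the composition law and the gradient bound follow.

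\emph{Step 3: smooth approximation.} The spatial mollifications $\bu^\varepsilon$ are defined where $d>\varepsilon$. They are divergence-free, satisfy $|\D\bu^\varepsilon|\le M$, and converge to $\bu$ in $L^2(I;W^{1,4}_{loc}(\Omega))$. Fix a compact set of starting points. By \eqref{segment}, \eqref{dist} and Gronwall's lemma, for small $\varepsilon$ the trajectories $X^\varepsilon$ of $\bu^\varepsilon$ from this set exist on $I$. Moreover,
\begin{equation}\label{approx}
X^\varepsilon_{t,s}\to X_{t,s}\ \text{ locally uniformly},\qquad\|\nabla X^\varepsilon_{t,s}\|\le e^{M|t-s|},
\end{equation}
so the gradients converge locally weakly$^*$. For $\psi\in C_c(\Omega)$, the identity $\int\psi\circ X^\varepsilon_{t,s}=\int\psi$ passes to the limit. Hence $X_{t,s}$ preserves measure, and (a) is proved.

\emph{Step 4: proof of} (b). By \eqref{korn}, $\bu^n\rightharpoonup\bu$ in $L^2(I;W^{1,4})$. For fixed $s$ and $x$, the curves $\gamma_n(t):=X^n_{t,s}(x)$ are equicontinuous and satisfy \eqref{dist}. Let $\gamma$ be the uniform limit of a subsequence. The H\"older bound in \eqref{korn} gives $\int_I|\bu^n(r,\gamma_n)-\bu^n(r,\gamma)|\dd r\to0$. Weak convergence gives $\int_s^t(\bu^n-\bu)(r,\gamma)\dd r\to0$. So $\gamma$ is the trajectory of $\bu$, and the whole sequence converges.

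By the gradient bound, $X^n_{t,s}\to X_{t,s}$ locally uniformly, and the gradients converge weakly$^*$. The convergence of $\bff\circ X^n_{t,s}$ is clear for $\bff\in C_c(\Omega)^3$. It extends to $L^2$ because all the maps preserve measure. The weak convergence of $(X^n_{t,s})^*\bff$ follows.
\end{proof}

\subsection{The linear transport equation}
Let $X=X_{t,s}$. By Lemma~\ref{L:flow}(a), the operators $X^*$ and $X_*$ have norm at most $e^{M|t-s|}$ on every $L^p(\Omega)^3$. The chain rule and a change of variables give
\begin{equation}\label{pull}
X^*\nabla q=\nabla(q\circ X)\quad\text{for }q\in W^{1,2}(\Omega),\qquad(X^*\bff,\bg)=(\bff,X_*\bg),\qquad X_*(\Ld)\subset\Ld .
\end{equation}
The third assertion follows from the first two.

\begin{lemma}\label{L:tr}
Let $\bu$ be admissible on $I$, let $s\in I$ and $\bff\in L^2(\Omega)^3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The field $\bF(t):=X_{s,t}^*\bff$ satisfies $(\bF(t)-\bff,\bw)=\int_s^t(\bF,[\bu,\bw])$ for all $\bw\in W^{1,4}(\Omega)^3$ and $t\in I$.
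\item If $\bff\in\mathcal V$, then $\bG(t):=(X_{t,s})_*\bff$ is bounded, divergence-free and supported in a fixed compact subset of $\Omega$. It solves $\partial_t\bG=\curl(\bu\times\bG)$ in the sense of distributions.
\item If $\curl\bff\in L^2(\Omega)^3$, then $\curl X_{s,t}^*\bff=(X_{t,s})_*\curl\bff$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\bff$ be smooth and compactly supported. For the smooth flows $X^\varepsilon$, the three identities are the classical rules for transporting one-forms and vector fields. In particular,
$$
\partial_t\bF^\varepsilon+(\bu^\varepsilon\cdot\nabla)\bF^\varepsilon+(\nabla\bu^\varepsilon)^{\mathrm T}\bF^\varepsilon=\boldsymbol0 .
$$
By \eqref{dist} and \eqref{approx}, all the transported fields are uniformly bounded and have a common compact support. They also converge weakly at each time; for the push-forwards this follows from the duality in \eqref{pull}. Since $\bu^\varepsilon\to\bu$ strongly in $L^2(I;W^{1,4}_{loc})$, the identities pass to the limit.

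Assertion (a) extends to $\bff\in L^2$ by density. Assertion (c) is local, so it extends by cutting off and mollifying $\bff$.
\end{proof}

\begin{lemma}\label{L:duh}
Let $\bu$ be admissible on $I$, let $s\in I$ and $\bg\in L^1(I;L^2(\Omega)^3)$. Suppose that $\bz:I\to\Ld$ is weakly continuous and
\begin{equation}\label{lin}
(\bz(t)-\bz(s),\bphi)=\int_s^t(\bz,[\bu,\bphi])+\int_s^t(\bg,\bphi)\qquad\text{for all }\bphi\in\mathcal V,\ t\in I .
\end{equation}
Then
\begin{equation}\label{duh}
\|\bz(t)\|_2\le e^{M|t-s|}\|\bz(s)\|_2+\Big|\int_s^te^{M|t-r|}\|\bg(r)\|_2\dd r\Big| .
\end{equation}
For $\bg=\boldsymbol0$ and any $\bff\in L^2(\Omega)^3$, the function $\bz(t)=PX_{s,t}^*\bff$ is the unique weakly continuous solution of \eqref{lin} with $\bz(s)=P\bff$.
\end{lemma}

\begin{proof}
Fix $t\in I$ and $\bphi\in\mathcal V$, and put $\bG(r):=(X_{r,t})_*\bphi$. This field is weakly continuous in $r$, and Lemma~\ref{L:tr}(b) applies to it. For small $\varepsilon$, its spatial mollification $\bG_\varepsilon(r)$ belongs to $\mathcal V$ and is absolutely continuous in $r$ with values in $C^1$. By the product rule, \eqref{lin} gives
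$$
(\bz(t),\bG_\varepsilon(t))-(\bz(s),\bG_\varepsilon(s))=\int_s^t\big(\bz,\partial_r\bG_\varepsilon+[\bu,\bG_\varepsilon]\big)+\int_s^t(\bg,\bG_\varepsilon).
$$
By the equation for $\bG$,
$$
\partial_r\bG_\varepsilon+[\bu,\bG_\varepsilon]=\Big((\bu\cdot\nabla)\bG_\varepsilon-\big((\bu\cdot\nabla)\bG\big)_\varepsilon\Big)+\Big(\big((\bG\cdot\nabla)\bu\big)_\varepsilon-(\bG_\varepsilon\cdot\nabla)\bu\Big).
$$
The commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL89} states that the first difference tends to zero in $L^1(I;L^2_{loc})$ whenever $\bu\in L^1(I;W^{1,4}_{loc})$ and $\bG\in L^\infty(I;L^4_{loc})$. The second difference tends to zero in the same space, because both of its terms converge to $(\bG\cdot\nabla)\bu$. All supports lie in a fixed compact set, and $\bz$ is bounded in $L^2$. Hence
$$
(\bz(t),\bphi)=\big(\bz(s),(X_{s,t})_*\bphi\big)+\int_s^t\big(\bg(r),(X_{r,t})_*\bphi\big)\dd r .
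$$
Since $\mathcal V$ is dense in $\Ld$, this proves \eqref{duh}, and with it uniqueness.

Finally, for $\bphi\in\mathcal V$, both $\bphi$ and $[\bu,\bphi]=\curl(\bphi\times\bu)$ belong to $\Ld$. So Lemma~\ref{L:tr}(a) shows that $PX_{s,t}^*\bff$ solves \eqref{lin} with $\bg=\boldsymbol0$. This function is bounded in $L^2$, and so \eqref{lin} implies that it is weakly continuous.
\end{proof}

\end{document}
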